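\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Log canonical thresholds and lines]
{Log canonical thresholds on Fano manifolds covered by lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold of Picard number one with an unsplit covering family of rational curves of anticanonical degree $d$. We show that
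\[
\alpha(X)\geq 1/d
\]
if the points where the family has excess dimension form a set of dimension less than $d-2$. As an application, a general Fano complete intersection of index $r\geq 2$ and of arbitrary codimension has $\alpha$-invariant $1/r$. So does a general hypersurface of degree at least $2$ and index $r\geq 3$ in a Grassmannian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Fano manifold} is a smooth projective variety $X$ with $-K_X$ ample. Its \emph{$\alpha$-invariant} is the infimum of the log canonical thresholds of the effective $\QQ$-divisors $D\sim_\QQ -K_X$. By Birkar \cite{Bir}, it is bounded below by a positive number depending only on $n=\dim X$. The explicit bounds that come from the degree of a projective embedding are exponentially small in $n$.

Much more should be true in Picard number one. Let $A$ be the ample generator of the Picard group and write $-K_X\sim rA$, so that $r$ is the \emph{index}. A \emph{line} is a rational curve of $A$-degree one.

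\begin{ques}\label{ques}
Let $X$ be a Fano manifold of Picard number one which is covered by lines. Is $(X,D)$ log canonical for every effective $\QQ$-divisor $D\sim_\QQ A$? Equivalently, is $\alpha(X)\geq 1/r$?
\end{ques}

The bound would be optimal whenever $|A|\neq\emptyset$. It was proved for hypersurfaces by Cheltsov \cite{Che}, and for Grassmannians and the other rational homogeneous spaces by Hwang \cite{Hwa06, Hwa07}; see also \cite{Smi}. Hwang's tool is a product theorem in the spirit of Viehweg \cite[\S 5.3]{Vie}. It shows that the non-klt locus of a divisor of small degree contains every \emph{free} rational curve that meets it. On a non-homogeneous manifold, however, all the lines meeting this locus may be non-free.

In \S~\ref{sec.main} we treat non-free curves. Let $\K$ be an unsplit covering family of rational curves of anticanonical degree $d$. The curves of $\K$ through a general point form a family of dimension $d-2$. The \emph{excess locus} $\Sigma(\K)$ is the set of points at which this dimension is larger (see \S~\ref{sub.families}). We put $\dim\emptyset=-1$.

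\begin{thm}\label{thm.main}
Let $X$ be a smooth projective variety, and let $\K$ be an unsplit covering family of rational curves on $X$ of anticanonical degree $d$. Let $\Delta$ be an effective $\QQ$-divisor with $\Delta\cdot\K<1$, and let $Z$ be an irreducible component of $\Nklt(X,\Delta)$. Then $\dim Z\geq d-1$, and at least one of the following holds:
\begin{enumerate}
\item every curve of $\K$ that meets $Z$ is contained in $Z$;
\item $\dim\bigl(Z\cap\Sigma(\K)\bigr)\geq d-2$.
\end{enumerate}
\end{thm}

In Picard number one the first alternative is impossible, and we obtain the following bound.

\begin{cor}\label{cor.alpha}
Let $X$ be a Fano manifold of dimension $n$ and Picard number one. Let $\K$ be an unsplit covering family of anticanonical degree $d$ with $\dim\Sigma(\K)<d-2$. Then
\[
\alpha(X)\geq\frac1d\geq\frac1{n+1}.
\]
If moreover $\K$ consists of lines and $|A|\neq\emptyset$, then $\alpha(X)=1/r$.
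\end{cor}

This falls short of a full answer to Question~\ref{ques}, because we cannot remove the hypothesis on $\Sigma(\K)$. Example~\ref{ex.cubics} shows that the second alternative of Theorem~\ref{thm.main} is needed, at least in Picard number two.

\subsection{Application to complete intersections}

The known lower bounds for complete intersections in projective space rest on multiplicity estimates or on hypertangent divisors; see Suzuki \cite{Suz}, Zhuang \cite[\S 3]{Zhu} and, for general members of index one, Pukhlikov \cite{Puk18}. They require the codimension to be small compared with the dimension or the index. Corollary~\ref{cor.alpha} has no such restriction, and it applies in other ambient spaces as well. In \S~\ref{sec.ci} we prove the following.

\begin{thm}\label{thm.ci}
Let $X$ be one of the following Fano manifolds of index $r$:
\begin{enumerate}
\item a general complete intersection in $\PP^N$ of dimension $n\geq 3$ and multidegree $(d_1,\dots,d_c)$, where $c\geq1$, all $d_i\geq 2$, and $r=N+1-\sum d_i\geq 2$;
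\item a general hypersurface of degree $k$ in $\Gr(a,b)$, where $2\leq a\leq b-2$ and $2\leq k\leq b-3$, so that $r=b-k$.
\end{enumerate}
Then $\alpha(X)=1/r$. In particular, $(X,D)$ is log canonical for every hyperplane section $D$ of $X$.
\end{thm}

For instance, a general intersection of $n-1$ quadrics in $\PP^{2n-1}$ has $\alpha$-invariant $1/2$ for every $n\geq3$.

\section{Preliminaries}

We work over $\CC$. Varieties are irreducible, and our terminology follows \cite{Kol, KM}.

\subsection{Singularities}\label{sub.sing}

Let $W$ be a smooth variety and $B$ a $\QQ$-divisor on $W$, not necessarily effective. For a prime divisor $E$ over $W$, we write $A_{W,B}(E)$ for its log discrepancy. The closed set $\Nklt(W,B)$ is the union of the centres of all $E$ with $A_{W,B}(E)\leq0$.

Let $g\colon W\to X$ be a generically finite surjective morphism of smooth projective varieties, with ramification divisor $R\geq0$. For a $\QQ$-divisor $\Delta$ on $X$, put $B=g^*\Delta-R$, so that
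\[
K_W+B=g^*(K_X+\Delta).
\]
For any $E$ over $W$, the restriction of $\ord_E$ to $\CC(X)$ is $k\cdot\ord_{E'}$ for a positive integer $k$ and a divisor $E'$ over $X$. Moreover,
\begin{equation}\label{eq.crepant}
A_{W,B}(E)=k\,A_{X,\Delta}(E');
\end{equation}
see the proof of \cite[Proposition 5.20]{KM}. Conversely, every extension of a divisorial valuation of $\CC(X)$ to $\CC(W)$ is divisorial.

We also use inversion of adjunction \cite{Kaw}. If $S\subset W$ is a smooth divisor, $B$ is effective with $S$ not in its support, and $(S,B|_S)$ is log canonical, then $(W,S+B)$ is log canonical near $S$.

\subsection{Unsplit families}\label{sub.families}

Let $X$ be a smooth projective variety of dimension $n$. A \emph{family of rational curves} is an irreducible component $\K$ of the normalized space $\mathrm{RatCurves}^{\mathrm n}(X)$ of \cite[II.2]{Kol}. It carries a universal family
\[
\K\xleftarrow{\ \pi\ }U\xrightarrow{\ e\ }X,
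\]
where $\pi$ is smooth with fibres $\PP^1$ and $e$ is birational on each fibre of $\pi$. For $u\in U$, we write $C_u=e(\pi^{-1}(\pi(u)))$. The family is \emph{unsplit} if $\K$ is proper, and \emph{covering} if $e$ is dominant. Every family of lines is unsplit.

Suppose that $\K$ is unsplit and covering, and put
\[
d=-K_X\cdot\K,\qquad p=d-2.
\]
Then $U$ is a normal projective variety of dimension $n+p$. Every fibre of $e$ has dimension at least $p$, and $\pi$ is finite on it. The \emph{excess locus} is the closed set
\[
\Sigma=\Sigma(\K)=\{x\in X\mid \dim e^{-1}(x)>p\}.
\]
We need two standard facts.

\begin{lem}[{\cite[II.5, IV.2 and IV.4.14]{Kol}}]\label{lem.standard}
Let $\K$ be an unsplit covering family.
\begin{enumerate}
\item The morphism $U\times_\K U\to X\times X$ has finite fibres over the complement of the diagonal.
\item If $X$ has Picard number one, then any two points of $X$ are joined by a chain of curves of $\K$.
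\end{enumerate}
\end{lem}

By (1), if $F\subset e^{-1}(x)$ is closed and irreducible, then the curves $C_u$ with $u\in F$ sweep out a variety of dimension $\dim F+1$. In particular, $d\leq n+1$.

For a closed subset $Z\subset X$, we write $U_Z=\{u\in U\mid C_u\subset Z\}$. It is closed in $U$.

\subsection{The connectedness theorem}

The completed local rings of a normal variety are domains. Hence Grothendieck's local connectedness theorem has the following consequence.

\begin{thm}[{\cite[XIII, 2.1]{SGA2}, \cite[\S 3.1]{FOV}}]\label{thm.conn}
Let $M$ be a normal variety, and let $P\subset M$ be a closed subset defined locally by $n$ equations. Write $P=P_1\cup P_2$, where $P_1$ and $P_2$ are unions of irreducible components of $P$ with no component in common. If $P_1\cap P_2\neq\emptyset$, then
\[
\dim(P_1\cap P_2)\geq\dim M-n-1.
\]
\end{thm}

\section{Non-klt loci and unsplit families}\label{sec.main}

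Throughout this section, $X$, $\K$ and $\Delta$ are as in Theorem~\ref{thm.main}, and
\[
N=\Nklt(X,\Delta).
\]

We begin with a version of the product theorem of \cite{Vie, Hwa07} in which the evaluation map may be ramified. After a modification of the base, the vertical part of the ramification is pulled back from the base. The horizontal part has a negative sign in the boundary, so it does no harm.

\begin{lem}\label{lem.product}
Let $T\subset\K$ be a closed subvariety of dimension $n-1$ with $e(\pi^{-1}(T))=X$. There is a resolution $T'\to T$ with the following property. Put $W=U\times_\K T'$, let $g\colon W\to X$ be the induced morphism, and let $R$ be its ramification divisor. Then $\Nklt(W,g^*\Delta-R)$ is a union of fibres of $W\to T'$.
\end{lem}

\begin{proof}
We write $\pi$ for every base change of $\pi$. Start with any resolution $T_0\to T$, and define $W_0$, $g_0$ and $R_0$ as in the statement. Choose $m>0$ such that $m\Delta$ is integral, and put
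\[
D_1=g_0^*(m\Delta),\qquad D_2=R_0.
\]
These divisors are effective, so they have non-negative degree on the fibres of $\pi$. Hence $\mathcal E_i=\pi_*\OO_{W_0}(D_i)$ is locally free and commutes with base change. The equation of $D_i$ is a non-zero section of $\mathcal E_i$. Let $\mathfrak a_i\subset\OO_{T_0}$ be the ideal of its zero scheme.

Take a log resolution $T'\to T_0$ of $\mathfrak a_1\mathfrak a_2$, and write $\mathfrak a_i\OO_{T'}=\OO_{T'}(-G_i)$. The pull-back of $D_i$ to $W$ is then $\pi^*G_i+H_i$, where $H_i$ is effective and its support contains no fibre of $\pi$. Since $R$ is the sum of $\pi^*K_{T'/T_0}$ and the pull-back of $R_0$, we get
\[
B:=g^*\Delta-R=\pi^*G+H-H_2,
\]
where
\[
G=\tfrac1mG_1-G_2-K_{T'/T_0},\qquad H=\tfrac1mH_1.
\]
The support of $G$ has simple normal crossings, and $H$ has degree $\Delta\cdot\K<1$ on the fibres of $\pi$.

Let $\Gamma\subset T'$ be the union of the components of $G$ with coefficient at least $1$. We claim that
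\[
\Nklt(W,B)=\pi^{-1}(\Gamma).
\]
As $H_2$ has no vertical component, each component of $\pi^{-1}(\Gamma)$ has coefficient at least $1$ in $B$. This gives one inclusion.

For the other, let $t\in T'\setminus\Gamma$ and $F=\pi^{-1}(t)$. Choose local coordinates $y_1,\dots,y_{n-1}$ at $t$ such that $G$ is supported on $G_0=\{y_1\cdots y_{n-1}=0\}$ near $t$. Choose a rational number $\lambda>1$ with $\lambda H\cdot F\leq 1$. Then $(F,\lambda H|_F)$ is log canonical. Applying inversion of adjunction $n-1$ times, we see that $(W,\pi^*G_0+\lambda H)$ is log canonical near $F$.

Now take a rational number $\eta<1$ so close to $1$ that $\eta\lambda\geq1$ and $G\leq\eta G_0$ near $t$. Since $W$ is smooth, the pair $(W,\eta(\pi^*G_0+\lambda H))$ is klt near $F$. Its boundary is at least $B$ there. Hence $F$ is disjoint from $\Nklt(W,B)$.
\end{proof}

\begin{prop}\label{prop.component}
Let $T$ be as in Lemma~\ref{lem.product}, and let $x\in N$. Then every connected component of $\pi^{-1}(T)\cap e^{-1}(x)$ meets $U_N$.
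\end{prop}

\begin{proof}
Let $g\colon W\to X$ and $B$ be as in Lemma~\ref{lem.product} and its proof. Let $\Phi$ be a connected component of $\pi^{-1}(T)\cap e^{-1}(x)$. Its preimage in $W$ is non-empty, and is open and closed in $g^{-1}(x)$. So it contains a connected component $\Phi'$ of $g^{-1}(x)$. If $W\to\overline W\to X$ is the Stein factorization of $g$, then $\Phi'$ is the fibre over a point $\overline w\in\overline W$.

Choose a divisor $E'$ over $X$ with $A_{X,\Delta}(E')\leq0$ whose centre contains $x$. We claim that $\ord_{E'}$ has an extension to $\CC(W)$ whose centre on $\overline W$ contains $\overline w$. Let $\widetilde W$ be the normalization of $X$ in a Galois closure of $\CC(W)/\CC(X)$. The centre on $\widetilde W$ of any extension of $\ord_{E'}$ maps onto the centre of $E'$, so it contains a point over $x$. The Galois group is transitive on the points over $x$. Hence a conjugate extension has a centre containing a point over $\overline w$. Its restriction to $\CC(W)$ proves the claim.

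By \eqref{eq.crepant}, the centre of this valuation on $W$ lies in $\Nklt(W,B)$. It maps onto the centre on $\overline W$, so it contains a point $w\in\Phi'$. By Lemma~\ref{lem.product}, the whole fibre of $W\to T'$ through $w$ lies in $\Nklt(W,B)$. Using \eqref{eq.crepant} again, we see that $g$ maps this fibre into $N$. Thus the image of $w$ in $\Phi$ belongs to $U_N$.
\end{proof}

\begin{cor}\label{cor.lines}
Let $x\in N$.
\begin{enumerate}
\item We have $\dim\bigl(U_N\cap e^{-1}(x)\bigr)\geq p$.
\item If $x\notin\Sigma$, then $e^{-1}(x)\subset U_N$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix a projective embedding of $\K$, which has dimension $n-1+p$.

(1) Suppose not. Then the intersection of $p$ general hyperplane sections of $\K$ has pure dimension $n-1$ and misses $\pi(U_N\cap e^{-1}(x))$. It meets $\pi(e^{-1}(x'))$ for every $x'\in X$, because this set has dimension at least $p$. Hence one of its components $T$ satisfies $e(\pi^{-1}(T))=X$. The set $\pi^{-1}(T)\cap e^{-1}(x)$ is then non-empty and disjoint from $U_N$. This contradicts Proposition~\ref{prop.component}.

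(2) Let $u\in e^{-1}(x)$. Since $\pi(e^{-1}(x))$ has dimension $p$, we can find $p$ hyperplane sections through $\pi(u)$ whose intersection meets it in a finite set. Let $T$ be a component of this intersection containing $\pi(u)$, so that $\dim T\geq n-1$. The point $u$ is isolated in $\pi^{-1}(T)\cap e^{-1}(x)$. Hence $e$ is generically finite on the variety $\pi^{-1}(T)$. It follows that $\dim T=n-1$ and $e(\pi^{-1}(T))=X$. Proposition~\ref{prop.component}, applied to the component $\{u\}$, gives $u\in U_N$.
\end{proof}

It remains to control the curves that meet $N$ only at points of $\Sigma$. This is done by the connectedness theorem.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $z=\dim Z$. Let $Z^\circ$ be the set of points of $Z$ lying on no other component of $N$. An irreducible curve in $N$ through a point of $Z^\circ$ lies in $Z$. So Corollary~\ref{cor.lines}(1) and Lemma~\ref{lem.standard}(1) give
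\[
z\geq p+1=d-1.
\]
If $Z\subset\Sigma$, then the second alternative holds. Assume from now on that $Z\not\subset\Sigma$.

Let $Z^\nu\to Z$ be the normalization, and consider the closed subset
\[
P=Z^\nu\times_XU\subset Z^\nu\times U.
\]
The ambient variety is normal of dimension $z+n+p$. As $X$ is smooth, $P$ is defined locally by $n$ equations. So all its components have dimension at least $z+p$. Let $P_1$ be the union of the components that dominate $Z^\nu$, and let $P_2$ be the union of the others.

By Corollary~\ref{cor.lines}(2), we have $e^{-1}(x)\subset U_Z$ for every $x\in Z^\circ\setminus\Sigma$. Hence $P_1$ maps into $U_Z$. Over $X\setminus\Sigma$ the fibres of $P\to Z^\nu$ have dimension $p$, so a component of $P$ with a point over $X\setminus\Sigma$ is dominant. Hence $P_2$ lies over $\Sigma$.

If $P_2=\emptyset$, then $e^{-1}(Z)\subset U_Z$, which is the first alternative. Suppose that $P_2\neq\emptyset$.

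We claim that $P_1\cap P_2\neq\emptyset$. Let $U\to\overline U\to X$ be the Stein factorization of $e$, and put $\overline P=Z^\nu\times_X\overline U$. Every irreducible component of $\overline P$ has dimension at least $z$ and is finite over $Z^\nu$, so it maps onto $Z^\nu$. The morphism $P\to\overline P$ is proper and surjective with connected fibres. Therefore every connected component of $P$ maps onto $Z^\nu$, and hence meets $P_1$. This proves the claim.

By Theorem~\ref{thm.conn}, the set $P_1\cap P_2$ has a component of dimension at least $z+p-1$. Let $Q\subset U$ be its image. It has the same dimension, because $P\to U$ is finite. We have
\[
Q\subset U_Z,\qquad S:=e(Q)\subset Z\cap\Sigma.
\]
Consider the morphism
\[
Q\times_\K U\longrightarrow S\times Z,\qquad (u,u')\longmapsto(e(u),e(u')).
\]
Its source is a $\PP^1$-bundle over $Q$, so it is irreducible of dimension at least $z+p$. Its image is not contained in the diagonal of $X\times X$. By Lemma~\ref{lem.standard}(1), the morphism is generically finite onto its image. Thus $z+p\leq\dim S+z$, that is, $\dim S\geq p$. This is the second alternative.
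\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.alpha}]
Let $D\sim_\QQ-K_X$ be effective and let $0<c<1/d$ be rational. Then $cD\cdot\K<1$. Suppose that $\Nklt(X,cD)$ has a component $Z$. Since $\dim\Sigma<d-2$, Theorem~\ref{thm.main} shows that $Z$ contains every curve of $\K$ that meets it. Then $Z=X$ by Lemma~\ref{lem.standard}(2), which is absurd. Hence $(X,cD)$ is klt, and $\alpha(X)\geq1/d\geq 1/(n+1)$.

If $\K$ consists of lines, then $d=r$. For $D_0\in|A|$ we have $\lct(X,rD_0)\leq1/r$, which gives the opposite inequality.
\end{proof}

\begin{rem}
The Picard number enters only through Lemma~\ref{lem.standard}(2). Suppose that any two points of $X$ are joined by a chain of curves from unsplit covering families $\K_1,\dots,\K_s$, of degrees $d_i$, with $\dim\Sigma(\K_i)<d_i-2$ for all $i$. The same proof gives
\[
\lct(X,D)\geq\frac1{\max_iD\cdot\K_i}
\]
for every non-zero effective $\QQ$-divisor $D$. On a rational homogeneous space all excess loci are empty, and we recover the bounds of \cite{Hwa07, Smi}.
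\end{rem}

\begin{ex}\label{ex.cubics}
The first alternative of Theorem~\ref{thm.main} can fail. Let $X\subset\PP^4\times\PP^{34}$ be the universal cubic threefold, a Fano manifold of Picard number two. The lines in the fibres of $f\colon X\to\PP^{34}$ form an unsplit covering family $\K$, which is a projective bundle over $\Gr(2,5)$.

Let $o\in\PP^{34}$ be the cubic $x_0^2x_1$. Its fibre has two components $Z_0=\{x_0=0\}$ and $Z_1=\{x_1=0\}$. In suitable local coordinates, the ideal $\mathfrak m_o\OO_X$ equals
\[
(x_0^2,t_1,\dots,t_{33})\qquad\text{and}\qquad(x_1,t_1,\dots,t_{33})
\]
at general points of $Z_0$ and $Z_1$ respectively. Its log canonical thresholds there are $33+\frac12$ and $34$.

Let $\Delta$ be $(33+\frac34)$ times the average of the pull-backs of many general hyperplanes through $o$. Then $\Delta\cdot\K=0$. By \cite[Proposition 9.2.26]{Laz}, the set $\Nklt(X,\Delta)$ lies in $f^{-1}(o)$, contains $Z_0$, and does not contain $Z_1$. A general line in $Z_1$ meets $Z_0$ but is not contained in it.
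\end{ex}

\section{Alpha invariants of complete intersections}\label{sec.ci}

To apply Corollary~\ref{cor.alpha}, we show that the manifolds in Theorem~\ref{thm.ci} have empty excess locus. This is known for general hypersurfaces in $\PP^N$ \cite[Theorem 2.1]{HRS}, and for general complete intersections under a lower bound on the index \cite[Proposition 6.6]{BK}. For the remaining complete intersections we need the following estimate. Its proof follows the method of Pukhlikov \cite{Puk01}; compare also Tseng \cite{Tse}.

\begin{lem}\label{lem.codim}
Let $1\leq s\leq m$ and $a_1,\dots,a_s\geq2$. In $\prod_jH^0(\PP^m,\OO(a_j))$, the tuples $(f_1,\dots,f_s)$ whose zero set has dimension greater than $m-s$ form a subset of codimension at least $m+2$.
\end{lem}

\begin{proof}
Such a tuple remains bad after adding any $m-s$ quadrics. So we may assume that $s=m$. The zero set then contains an irreducible curve $C$, which spans a linear space $\Lambda$ of some dimension $b$ with $1\leq b\leq m$.

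First fix $\Lambda$, and put $Y_j=\Lambda\cap\{f_1=\dots=f_j=0\}$. Call an index $j$ \emph{idle} if $f_j$ vanishes on an irreducible component of $Y_{j-1}$ that spans $\Lambda$. This is a constructible condition.

Let $\delta_j$ be the largest dimension of a component of $Y_j$ containing $C$. Then
\[
b=\delta_0\geq\delta_1\geq\dots\geq\delta_m\geq1.
\]
Every component containing $C$ spans $\Lambda$, so $\delta_j<\delta_{j-1}$ whenever $j$ is not idle. Hence at least $m-b+1$ indices are idle.

A variety spanning $\Lambda$ imposes at least $2b+1$ conditions on quadrics. Indeed, in a domain over $\CC$, the products of pairs of elements of a vector space of dimension $b+1$ span a space of dimension at least $2b+1$, by Hopf's lemma. Multiplying by a power of a linear form, we get the same bound in every degree at least $2$. Therefore, for fixed $f_1,\dots,f_{j-1}$, the forms $f_j$ for which $j$ is idle lie in a finite union of linear subspaces of codimension at least $2b+1$.

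Choosing the forms one at a time, we find that the tuples with at least $m-b+1$ idle indices have codimension at least $(m-b+1)(2b+1)$. Now let $\Lambda$ vary in its Grassmannian, which has dimension $(b+1)(m-b)$. The codimension is still at least
\[
(m-b+1)(2b+1)-(b+1)(m-b)=b(m-b)+2b+1\geq m+2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop.flat}
Let $X$ be as in Theorem~\ref{thm.ci}. Through every point of $X$, the lines on $X$ form a non-empty family of dimension $r-2$.
\end{prop}

\begin{proof}
Put $n=\dim X$. In both cases we consider the variety of pairs consisting of a system of equations and a point $x$ of its zero set. It has relative dimension $n$ over the space of equations. It suffices to show that the pairs at which the assertion fails have codimension at least $n+1$, for then they do not dominate the space of equations.

\emph{Case} (1). We may restrict to the equations $g_1,\dots,g_c$ of smooth complete intersections. In affine coordinates centred at $x$, write
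\[
g_i=g_{i,1}+\dots+g_{i,d_i},
\]
with $g_{i,j}$ homogeneous of degree $j$. The lines on $X$ through $x$ are the common zeros of all the $g_{i,j}$ in $\PP^{N-1}$. The linear forms $g_{i,1}$ cut out a $\PP^{n-1}$. The remaining forms have degree at least $2$, and their number is
\[
s=\sum_i(d_i-1)=n+1-r\leq n-1.
\]
So the zero set is non-empty, of dimension at least $n-1-s=r-2$. Once $x$ and the $g_{i,1}$ are fixed, the remaining forms restrict to arbitrary forms on $\PP^{n-1}$. By Lemma~\ref{lem.codim} with $m=n-1$, the dimension exceeds $r-2$ only in codimension at least $n+1$.

\emph{Case} (2). Here $n+1=a(b-a)$. Identify the big cell centred at $x$ with the space of $a\times(b-a)$ matrices. The lines through $x$ are the closures of the lines $\CC\xi$ with $\xi$ of rank one. They are parametrized by the Segre variety
\[
\mathcal C=\PP^{a-1}\times\PP^{b-a-1},
\]
which has dimension $b-2$ and spans $\PP^n$.

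A section of $\OO(k)$ vanishing at $x$ gives a polynomial $f=f_1+f_2+\cdots$ in the matrix entries, with $f_j$ homogeneous of degree $j$. The minors of size at least $2$ vanish on $\CC\xi$, so $f$ has degree at most $k$ on this line. Hence the lines on $X$ through $x$ are parametrized by
\[
\mathcal C\cap\{f_1=\dots=f_k=0\}.
\]
This set is non-empty, of dimension at least $b-2-k=r-2$. The forms $f_1,\dots,f_k$ are arbitrary, because the Pl\"ucker coordinates include $1$ and the matrix entries.

If the dimension exceeds $r-2$, let $j$ be the first index at which it fails to drop. If $j=1$, then $f_1=0$, which is a condition of codimension $n+1$. If $j\geq2$, then $f_j$ vanishes on one of finitely many varieties of dimension $b-1-j$ determined by $f_1,\dots,f_{j-1}$. By Noether normalization, this imposes at least $\binom{b-1}{j}$ conditions on $f_j$. Since $2\leq j\leq b-3$, we have $b\geq5$ and
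\[
\binom{b-1}{j}\geq\binom{b-1}{2}\geq\left\lfloor\frac{b^2}4\right\rfloor\geq a(b-a)=n+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ci}]
By the Bertini and Lefschetz theorems, $X$ is a Fano manifold whose Picard group is generated by the hyperplane class $A$, and $-K_X\sim rA$. By Proposition~\ref{prop.flat}, it is covered by lines, and every covering family of lines has empty excess locus. Corollary~\ref{cor.alpha} gives $\alpha(X)=1/r$. In particular, $\lct(X,D)\geq1$ for every $D\in|A|$.
\end{proof}

\begin{rem}
The hypothesis of Corollary~\ref{cor.alpha} is not necessary. The Eckardt points of the Fermat cubic threefold lie in its excess locus, yet its $\alpha$-invariant is $1/2$ by \cite{Che}. Theorem~\ref{thm.main} does restrict any negative answer to Question~\ref{ques}. If $D\sim_\QQ A$ is effective and $(X,cD)$ is not klt for some rational $c<1$, then every component of $\Nklt(X,cD)$ has dimension at least $r-1$. It also meets the excess locus of every covering family of lines in dimension at least $r-2$.
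\end{rem}

\end{document}
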